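\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\stage}[1]{\par\medskip\noindent\textbf{#1}}
\title{Almost Linear Growth of the Enots--Wolley Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nichols showed that each integer with two or more distinct prime divisors
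occurs in the Enots--Wolley sequence. We prove that all such integers up to
$m$ occur within the first $m(\log\log m)^{O(1)}$ terms. This is optimal apart
from the power of $\log\log m$. We also show that the $n$th term is
$O(n\log n\log\log n)$, so that it has size $n^{1+o(1)}$.
\end{abstract}

\section{Introduction}

Consider the infinite sequences of distinct positive integers that start with
$a_1=1$, $a_2=2$ and satisfy
\[
\gcd(a_n,a_{n-1})>1,\qquad \gcd(a_n,a_{n-2})=1\qquad(n\ge3).
\]
The first of them in lexicographic order is the Enots--Wolley sequence of
Shannon and Sloane \cite{oeis},
\[
1,2,6,15,35,14,12,33,55,10,18,21,77,\ldots,
\]
a companion of the Yellowstone permutation \cite{yellowstone}.

Call an integer \emph{eligible} if it has at least two distinct prime
divisors. All terms after the second are eligible, and Shannon and Sloane
conjectured that no eligible integer is missed. Nichols proved this first for
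variants in which the number of prime divisors is capped \cite{capped}, and
then for the sequence itself \cite{nichols}. The latter paper gives no bound
for the index at which an integer appears. In the other direction, its
Lemmas~2.3 and~2.4 imply $a_n\ll n^2\log^2n$. More is known for the EKG
sequence, which has no coprimality condition. Lagarias, Rains and Sloane
\cite{ekg} proved that it grows linearly, and Hofman and Pilipczuk \cite{hp}
found its asymptotics.

Our main result says how soon each eligible integer appears.

\begin{theorem}[Quantitative surjectivity]\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large $m$,
every eligible integer up to $m$ occurs among the first $m(\log\log m)^C$
terms of the Enots--Wolley sequence.
\end{theorem}

\begin{theorem}[Growth]\label{thm:growth}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
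\[
\frac{n}{(\log\log n)^C}\le a_n\le Cn\log n\log\log n.
\]
All but $O(N(\log\log N)^7/\log N)$ of the first $N$ terms are at most
$N(\log\log N)^6$.
\end{theorem}

There are $(1-o(1))m$ eligible integers up to $m$, so only the power of
$\log\log m$ in Theorem~\ref{thm:main} can be improved. We expect that $O(m)$
terms suffice, but we do not prove this.

The proof does not assume Nichols's theorem. From \cite{nichols} we take three
elementary lemmas, the language of episodes, and the idea of weighted prime
exchange, which is used in Section~\ref{sec:small}.

\section{Preliminaries and elementary dynamics}

\subsection{The local greedy rule}

The \emph{support} $P(v)$ of $v$ is its set of prime divisors, and the
\emph{radical} of $v$ is their product. If $v$ is a term, $\ind(v)$ denotes its
index.

For $n\ge3$, \emph{step} $n$ is the selection of $a_n$. Its \emph{value} is
$a_n$ and its \emph{mask} is $a_{n-2}$. We put $g_n=a_{n-2}a_{n-1}$. A prime is
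\emph{active} at step $n$ if it divides $a_{n-1}$ but not $a_{n-2}$. An integer
is \emph{admissible} there if it is coprime to the mask, is divisible by an
active prime, and has a prime factor not dividing $a_{n-1}$. By
\cite[Lemma~2.1]{nichols}, $a_n$ is the least unused admissible integer. We
mostly use this in the following form.

\begin{lemma}[Forcing]\label{lem:force}
Let $k$ be coprime to the mask of step $n$ and divisible by a prime active
there. If $u>1$, $(u,g_n)=1$ and $ku<a_n$, then $ku$ occurs before step $n$.
\end{lemma}

A \emph{link} of step $n$ is a common prime factor of $a_{n-1}$ and $a_n$. We
also speak of the mask and links of the term $a_n$. Every step has a link,
links are active, and consecutive steps have no link in common. If $p\mid a_j$
with $j\ge3$, then $p$ is active at step $j$ or step $j+1$.

By \cite[Lemmas~2.3 and~2.4]{nichols}, primes first appear in increasing order
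and one at a time. The first multiple of a prime $Q>2$ to occur is $bQ$, where
$b$ is a link. Moreover, the first $N$ terms are smaller than the square of
the least prime dividing none of them. In particular they are
$O(N^2\log^2N)$.

\subsection{Target classes and episodes}

Fix a finite set $T$ of primes. As in \cite{nichols}, an integer is
\emph{free} if no prime of $T$ divides it, and \emph{covered} otherwise. A
covered integer is \emph{full} if all primes of $T$ divide it, and
\emph{proper} otherwise. An \emph{episode} is a maximal block of consecutive
covered terms. When $T=P(k)$ we call it a $k$-episode.

The terms two places before and after a full term are free. So a full term is
first or second in its episode, and an episode that begins with a full term
has length at most two.

An index $j$ is a \emph{proper start} if $a_{j-1}$ is free and $a_j$ is proper.
Every integer with support $T$ is then admissible at step $j+1$. A free term is
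\emph{shielded} if its mask is covered. A shielded term lies one or two places
after the end of an episode.

\subsection{Notation and classical estimates}

Throughout, $m$ is a large integer and
\[
\ell=\log m,\qquad \lambda=\log\log m,\qquad m\le N\le m\ell.
\]
Thus $a_n\le m^3$ and $g_n\le m^6$ for $n\le N$. An integer up to $m^6$ has
fewer than $9\ell$ prime factors. The \emph{mass} of a set $\cP$ of positive
integers is $\sigma(\cP)=\sum_{p\in\cP}1/p$. An integer is \emph{$Y$-rough} if
all its prime factors exceed $Y$, and \emph{$Y$-smooth} if none does.

Let $y=\ell^B$, where $B\ge3$ is a fixed integer, and let $\cI$ be the set of
primes in $(y,y^2]$. An integer is \emph{sifted} if its least prime factor lies
in $\cI$. We shall use $B=3$ and one larger value of $B$. Implied constants may
depend on fixed parameters such as $B$, but never on a set $T$ or an integer
$k$.

We use the prime number theorem with error $O(xe^{-c\sqrt{\log x}})$, its
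consequences for sums of $1/p$, and the following standard facts
\cite{tenenbaum}. For multiplicative $f$ with $0\le f\le1$,
\begin{equation}\label{eq:mult}
\sum_{n\le z}f(n)\ll\frac z{\log z}\exp\Bigl(\sum_{p\le z}\frac{f(p)}p\Bigr).
\end{equation}
For $d\le m$ we have $d/\varphi(d)\ll\log\log3d$ and $2^{|P(d)|}=m^{o(1)}$, and
only $m^{o(1)}$ integers up to $m^2$ have support inside $P(d)$. For $z\ge s^2$
there are $\gg z/\log s$ integers below $z$ that are $s$-rough. Hence, for
$s\in\cI$, $z\ge y^6$ and $g\le m^7$,
\begin{equation}\label{eq:sieve}
\#\{1<u<z/s:\ u\text{ is $s$-rough},\ (u,g)=1\}\gg\frac z{s\lambda},
\end{equation}
because the condition $(u,g)=1$ removes only $O(\ell z/(sy))$ of them.

\begin{lemma}[Unions of multiples]\label{lem:union}
Let $0<\beta\le1$. For each prime $p\in\cP$ take a set of at least $\beta H/p$
multiples of $p$ in $[1,H]$. The union of these sets has at least
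$\frac14\beta H\min(\sigma(\cP),\beta)$ elements.
\end{lemma}
\begin{proof}
One set suffices if some $p\le2/\beta$. Otherwise pass to a subset of $\cP$
whose mass $\tau$ lies between $\frac12\min(\sigma(\cP),\beta)$ and $\beta$.
Its union has at least $\beta H\tau-H\tau^2/2\ge\beta H\tau/2$ elements.
\end{proof}

\subsection{Products of primes in short intervals}

For fixed $0<\alpha\le1/100$, let $\cJ$ be the set of primes in
$(m^{\alpha/2},m^\alpha]$, and let $\cE$ be the set of integers greater than
$1$ with support in $\cJ$. Note that $\sigma(\cJ)\to\log2$. The next lemma is
proved by the usual Dirichlet polynomial method, as in \cite{mr}.

\begin{lemma}\label{lem:short}
There is an integer $K_0=K_0(\alpha)$ such that the following hold for
$m^{5\alpha}\le z\le m^2$.
\begin{enumerate}
\item[(a)] The interval $(z,z+z\ell^{-2}]$ contains at least $z\ell^{-K_0}$
elements of $\cE$.
\item[(b)] Let $A$ be fixed and $m^{3\alpha}\le h\le zm^{-1/3}$. All but
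$O(\ell^{-A}z/h)$ of the intervals $(ih,(i+1)h]\subseteq(z,3z]$, with $i$ an
integer, contain at least $h\ell^{-K_0}$ elements of $\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an integer $2\le j\le4/\alpha$ with
$Q=z^{1/j}\in[m^{0.6\alpha},m^{0.9\alpha}]$, and take $K_0\ge4/\alpha+3$. Let
$\mu$ be the measure with weight $1/p$ at $\log p$ for each prime
$p\in(Q/4,4Q]$. Fix a smooth $\psi\ge0$ with support in $[-1,1]$ and integral
$1$. Put $\psi_H(u)=H\psi(Hu)$ and $f_H=\mu^{*j}*\psi_H$.

Suppose $100\le H\le\ell^{O(1)}$. Confine $j-1$ of the primes to
$[Q,Q+Q/(10j)]$ and apply the prime number theorem to the last one. This gives
\begin{equation}\label{eq:long}
f_H(u)\gg\ell^{-j}\qquad(\log z\le u\le\log3z).
\end{equation}
The measure $\mu^{*j}$ is supported on points $\log e$ with $e\in\cE$, and gives
each of them weight at most $j!/e$. Taking $H=10\ell^2$ proves (a).

For (b), let $H=100z/h$, $t_0=\ell^{A+j+1}$ and $H_0=t_0^3$. Write
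$G(t)=\sum_{Q/4<p\le4Q}p^{-1-it}$. By \cite[Lemmas~2 and~3]{mr}, which are a
consequence of the Vinogradov--Korobov region and the mean value theorem,
\[
G(t)\ll\ell/t_0\quad(t_0\le|t|\le m^5),\qquad
\int_{-U}^U|G(t)|^{2j-2}\,dt\ll1+U/Q^{j-1}.
\]
Here $Q^{j-1}\gg H$. Plancherel's theorem therefore gives
\[
\|f_H-f_{H_0}\|_2^2\ll\int_{\mathbb R}|G(t)|^{2j}
\min\Bigl(\frac{|t|}{H_0},1,\frac H{|t|}\Bigr)^2dt
\ll\frac1{t_0^3}+\frac{\ell^2}{t_0^2}+\frac{H^2}{m^5}\ll\ell^{-2A-2j}.
\]
If one of the intervals has too few elements of $\cE$, then
$f_H(u)=o(\ell^{-j})$ whenever $\exp u$ lies in its middle third. By
\eqref{eq:long} for $H_0$, that interval contributes $\gg\ell^{-2j}h/z$ to the
squared norm. This proves (b).
\end{proof}

\section{Proof outline}\label{sec:outline}

Let $\cU(n)$ be the set of eligible integers up to $m$ that are not among the
first $n$ terms, and let $D(n)=|\cU(n)|$. A step is \emph{low} if its value is
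at most $m$. At most $D(n)$ steps after $n$ are low. Put
$W=\lceil\lambda^{55}\rceil$. A \emph{window} is an interval of indices
\[
(N_0,N],\qquad N_0\ge m,\quad N=W^3N_0\le m\ell.
\]
We show that $D$ vanishes after a bounded number of consecutive windows.

Section~\ref{sec:upper} bounds the terms from above and shows that each window
contains many terms of prescribed shapes. Section~\ref{sec:thin} treats unused
integers that share a divisor $k$ but are otherwise varied. Every selected
multiple of such a $k$ is next to a low step. Counting these steps reduces $D$
to $m^{1-c}$.

The remaining integers are treated through their supports. For a window and a
set $T$, let $E_T$ be the number of proper starts $j$ with $N_0<j<N$. If some
member of $\cU(N)$ has support $T$, each of these is followed by a low step, so
\begin{equation}\label{eq:starts}
E_T\le D(N_0).
\end{equation}
We therefore need to show that covered terms cannot gather in a few very long
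episodes. Section~\ref{sec:large} does this when the product of the primes of
$T$ exceeds
\[
R_0=\exp(\lambda^3).
\]
Section~\ref{sec:small} does it for every other $T$ except $\{2,3\}$.
Section~\ref{sec:end} combines these results and removes the support $\{2,3\}$
last, when no other support remains.

\section{Upper bounds and the supply of terms}\label{sec:upper}

\subsection{The size of the terms}

Let $\cR(H)$ be the set of primes $r\le H/y^6$ that are active at some step
$n\le N$ of value at least $H$. Apply Lemma~\ref{lem:force} at such a step, and
sum \eqref{eq:sieve} over the $s\in\cI$ not dividing $g_n$. We find that
$\gg H/(r\lambda)$ of the first $N$ terms have the form $rw<H$ with $w$ sifted.
By Lemma~\ref{lem:union}, for any $\cR\subseteq\cR(H)$ the number of such terms
with $r\in\cR$ is
\begin{equation}\label{eq:fill}
\gg(H/\lambda)\min(\sigma(\cR),1/\lambda).
\end{equation}
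The count of first terms of runs in the next proof is modelled on the argument
for the EKG sequence in \cite[\S5]{ekg}.

\begin{proposition}[Upper bound]\label{prop:upper}
Every prime dividing one of the first $N$ terms is $O(N\lambda)$. If $n\le N$
and $a_n>N\lambda^6$, then $a_n<100\ell r$ for every prime $r$ active at step
$n$. In particular $a_n\ll N\ell\lambda$ for all $n\le N$.
\end{proposition}
\begin{proof}
If a prime $Q\ge y^6$ first appears in the term $bQ$, then $b\in\cR(bQ)$. Hence
$N\gg Q/\lambda$, which is the first assertion.

Put $H=N\lambda^4$. By \eqref{eq:fill}, $\sigma(\cR(H))\ll\lambda^{-3}$. Let
$\cR^*$ be the set of all primes active at a step $n\le N$ of value at least
$H$. The primes between $H/y^6$ and $O(N\lambda)$ have mass $O(\lambda/\ell)$,
so $\sigma(\cR^*)\ll\lambda^{-3}$ too.

Among the pairs $(n,r)$ with $n\le N$, $r$ active at step $n$ and
$a_n\ge100\ell r$, take one with $a_n$ largest. Put $z=a_n/r$. There are
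$\gg z/\lambda$ integers $1<u<z$ coprime to $g_n$. For $z\ge y^6$ this follows
from \eqref{eq:sieve}. For $100\ell\le z<y^6$ use the primes in $(z/2,z)$, of
which at most $6\ell/\log(z/2)$ divide $g_n$. So $\gg z/\lambda$ multiples of
$r$ occur among the first $N$ terms. They form runs of length at most two, and
hence there are $\gg z/\lambda$ runs.

Let $v$ be the first term of a run. At most $H/r$ such terms are below $H$. Any
other has a link $r'\in\cR^*$ with $r'\ne r$, and at most $z\sigma(\cR^*)$ of
these satisfy $v\le a_n$. If $v>a_n$, maximality gives $v=r'u$ with $r\mid u$
and $u<100\ell$. There are $O(N\lambda/\ell)$ possible primes $r'$, so this
happens $O(N\lambda/r)$ times. Thus
\[
z/\lambda\ll H/r+z\lambda^{-3},
\]
and $a_n=rz\ll N\lambda^5$. This proves the second assertion.
\end{proof}

A \emph{spike} is a term $a_n>N\lambda^6$ with $n\le N$. All primes active at
its step exceed $N/\ell$, and it equals $ru$ with $r$ a link and $u<100\ell$.
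Its predecessor is a multiple of $r$. The predecessor is not a spike, since it
would then have two prime factors above $N/\ell$. Only $O(N\lambda^7/\ell)$
integers up to $N\lambda^6$ have a prime factor above $N/y^7$. Hence
\begin{equation}\label{eq:spikes}
\#\{\text{spikes}\}\ll N\lambda^7/\ell.
\end{equation}
We record two more consequences. The second comes from applying the
proposition to $N_0$.
\begin{enumerate}
\item[(S1)] A prime $s\in[100\ell,m^{1/2}]$ divides no spike. It is therefore
active at no more than $N\lambda^6/s$ steps $n\le N$.
\item[(S2)] Let $(N_0,N]$ be a window and $a_n>N_0\lambda^6$. If a prime in
$[100\ell,m^{1/2}]$ divides $a_n$ or is active at step $n$, then $n>N_0$.
\end{enumerate}

\subsection{Terms of prescribed shape}

\begin{lemma}[Sifted terms]\label{lem:sifted}
Among the first $N$ terms, $\gg N\lambda^{-22}$ are sifted and less than $N$.
\end{lemma}
\begin{proof}
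By the preceding counts, at least $N/3$ of the first $N$ terms lie in
$[N/4,N\lambda^6]$ and have no prime factor above $N/y^7$. Their links belong
to $\cR(N/4)$, so this set has mass $\gg\lambda^{-6}$. By \eqref{eq:fill},
$\gg N\lambda^{-7}$ terms have a prime factor in $\cI$. Hence a prime of $\cI$
is active at $\gg N\lambda^{-7}$ steps, and this remains true after we discard
the steps of value below $N\lambda^{-8}$. By (S1), the set
$\cI\cap\cR(N\lambda^{-8})$ has mass $\gg\lambda^{-13}$. Apply \eqref{eq:fill}
to this set.
\end{proof}

\begin{proposition}[Supply in a window]\label{prop:supply}
Let $1\le k\le m$, and suppose that at most $N\lambda^{-25}$ $k$-episodes meet
the window $(N_0,N]$. There is a set $\mathcal Z$ of at most $10\ell$ primes,
none dividing $k$, with the following property. Let $b\le N/y^9$ be a divisor
of $k$ or a prime outside $\mathcal Z$. Then at least $N/(Wb)$ terms with index
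in $(N_0,N)$ have the form
\[
bw<N,\qquad w\text{ sifted},\quad(w,k)=1.
\]
If $b$ ranges over a set $\cP$ of such primes, there are at least
$N\min(\sigma(\cP),1)/(4W^2)$ such terms in all.
\end{proposition}
\begin{proof}
Put $X=N\lambda^{-25}$. Only $O(N\ell/y)$ of the terms in
Lemma~\ref{lem:sifted} share a prime with $k$. So $\gg N\lambda^{-22}$ sifted
terms $a_j$ with $N_0+2<j<N$ are coprime to $k$. The least prime factor of such
a term is active at step $j$ or $j+1$. If the mask of that step is not coprime
to $k$, a $k$-episode ends at $j-1$ or $j-2$. This happens for at most $2X$
values of $j$. Discard these steps and the steps of value below $X$.

By (S1) we obtain a set $\cS\subseteq\cI$ of primes not dividing $k$, with
$\sigma(\cS)\gg\lambda^{-28}$. Each $s\in\cS$ is active at a step $n(s)\le N$
whose value is at least $X$ and whose mask is coprime to $k$. Let $\mathcal Z$
consist of the primes that divide these masks for more than half of $\cS$,
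measured by mass. A mask has at most $5\ell$ prime factors, so
$|\mathcal Z|\le10\ell$.

For each $s$ whose mask is coprime to $b$, Lemma~\ref{lem:force} and
\eqref{eq:sieve} give $\gg X/(bs\lambda)$ terms $bsu<X$, with $u$ being
$s$-rough and coprime to $kg_{n(s)}$. Different $s$ give different terms, so
the total is $\gg N\lambda^{-54}/b$. By (S2), at most $N_0\lambda^6/b$ of them
have index at most $N_0$. The last assertion follows from
Lemma~\ref{lem:union}.
\end{proof}

\section{Thinning the unused integers}\label{sec:thin}

\subsection{Open divisors}

\begin{definition}
An integer $k>1$ is \emph{live} at time $n$ if, for every positive integer
$A\le m^6$ coprime to $k$, some $v\in\cU(n)$ is divisible by $k$ and coprime to
$A$. It is \emph{open} at time $n$ if $v$ can always be chosen with
$P(v)\ne P(k)$.
\end{definition}

An integer that is open at time $n$ is open at all earlier times.

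\begin{lemma}\label{lem:open}
Let $k$ be open at time $n\le m\ell$. A step $i\le n$ is low whenever
$(a_{i-2},k)=1$ and $(a_{i-1},k)>1$. Consequently, for $2\le n_0\le n$, at most
$D(n_0)+2$ $k$-episodes meet $(n_0,n]$. If $k\mid a_j$ and $3\le j<n$, then step
$j$ or step $j+1$ is low.
\end{lemma}
\begin{proof}
Let $A$ be the largest divisor of $g_i$ coprime to $k$. The corresponding $v$
is unused and admissible at step $i$, so $a_i\le v\le m$. This applies to the
step following the first term of any $k$-episode, and a multiple of $k$ is
first or second in its episode.
\end{proof}

In the next two lemmas $(N_0,N]$ is a window, $\delta=D(N_0)/m$, and ``open''
and ``live'' refer to time $N$. By Lemma~\ref{lem:open},
Proposition~\ref{prop:supply} applies to every open $k$. We may assume
$D(N_0)\ge1$, since otherwise nothing is open.

\begin{lemma}[Open divisors are sparse]\label{lem:mass}
Fix $\gamma>0$. The open integers of each of the following kinds have mass at
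most $\delta$:
\begin{enumerate}
\item[(a)] the $y$-smooth integers up to $m^{1/2}$;
\item[(b)] the primes up to $m^{1/2}$;
\item[(c)] the $m^\gamma$-rough integers up to $m^{1-\gamma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be the mass in question. For each $k$ of the given kind, take the
terms $kw$ supplied by Proposition~\ref{prop:supply} with $b=k$. By
Lemma~\ref{lem:open} there are at most $2D(N_0)$ of them altogether. A term
arises from only one $k$ in case (a), and from $O(1)$ values of $k$ in case
(c). In case (b) we use Lemma~\ref{lem:union}. In all cases
$\min(\sigma,1)\ll W^2D(N_0)/N\le\delta/W$.
\end{proof}

\begin{lemma}[Their cofactors are sparse]\label{lem:cofactor}
Let $k$ be open, $z=m/k$ and $Y\ge\ell^3$. Let $M$ be the number of $Y$-rough
integers $u>1$ with $ku\in\cU(N)$.
\begin{enumerate}
\item[(a)] If $k\le m^{1/2}$, then $M\ll z/\ell$.
\item[(b)] If $k\ge\ell^{27}$, then $M\le z(\delta+\ell^2/Y)$.
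\end{enumerate}
\end{lemma}
\begin{proof}
Use Proposition~\ref{prop:supply} with $B=3$. Let $\cP$ be the set of primes
$p\le N/\ell^{27}$ such that $p\nmid k$, $p\notin\mathcal Z$ and $kp$ is live.

Consider a supplied term $a_j=pw$ with $p\in\cP$. It is coprime to $k$, and $p$
is active at a step $i\in\{j,j+1\}$. Suppose $(g_i,k)=1$. Some $v\in\cU(N)$ is
divisible by $kp$ and coprime to $a_{i-2}$. The primes of $k$ do not divide
$a_{i-1}$, so $v$ is admissible and step $i$ is low. If instead $(g_i,k)>1$, a
$k$-episode ends at $j-1$ or $j-2$. By Lemma~\ref{lem:open} there are therefore
$O(D(N_0))$ supplied terms. As in the last proof, $\sigma(\cP)\le\delta$.

Now let $u$ be counted by $M$. At most $12\ell z/Y$ such $u$ have a prime factor
in $P(k)\cup\mathcal Z$. Suppose $p\mid u$, where $p\nmid k$ and $kp$ is not
live. Then $u$ is also divisible by one of at most $9\ell$ other primes, which
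depend only on $k$ and $p$. Summing over $p$ gives $O(\ell\lambda z/Y)$ such
$u$.

Every remaining $u$ has all its prime factors in $\cP$ or in $(N/\ell^{27},m]$.
These primes have mass $O(1)$, so (a) follows from \eqref{eq:mult}. In (b) we
have $u\le N/\ell^{27}$, so at most $z\sigma(\cP)$ integers $u$ remain.
\end{proof}

\subsection{Saving a power of the logarithm}

The \emph{root} of an eligible $v\le m$ is its largest $y$-smooth divisor if
that exceeds $1$, and its least prime factor otherwise. If $k$ is the root,
then $v/k$ is $y$-rough. Put $\epsilon=1/(2B)$. Euler products give
\begin{equation}\label{eq:roots}
\sum_{k\text{ root}}\frac1k\ll\lambda,\qquad
\sum_{k\ y\text{-smooth}}k^{\epsilon-1}\le m^{o(1)},\qquad
\sum_{k\text{ root}}k^{\epsilon-1}\le m^{\epsilon/2+o(1)}.
\end{equation}
Here we used that $y^\epsilon=\ell^{1/2}$, and that a root which is not
$y$-smooth is a prime up to $m^{1/2}$.

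\begin{lemma}\label{lem:first}
Every window satisfies $D(N)\ll D(N_0)/\ell+m\ell^{2-B}$.
\end{lemma}
\begin{proof}
Write $v\in\cU(N)$ as $ku$, with $k$ its root. By \eqref{eq:roots}, at most
$m^{1-\epsilon/2+o(1)}$ such $v$ have $k>m^{1/2}$ or $u=1$. Among the others,
those with $k$ open number $O(\delta m/\ell)$, by Lemma~\ref{lem:mass}(a),(b)
and Lemma~\ref{lem:cofactor}(a). If $k$ is not open, then $u$ is divisible by
one of at most $9\ell$ primes above $y$ that depend only on $k$. These $v$
number $O(m\ell\lambda/y)$.
\end{proof}

\subsection{Saving a power of $m$}

Iterating Lemma~\ref{lem:first} gains only a factor $\ell$ per window. To go
faster we divide one window into about $\ell$ parts, each containing many
multiples of every open integer up to $m^{0.9}$.

\begin{lemma}[Subdivision of a window]\label{lem:ladder}
There is an absolute integer $K$ with the following property. Let
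$J=\lceil\ell\rceil+1$, and let $(N_0,N]$ be a window with
$D(N_0)\le m\ell^{-K}$. Then there are times $N_0<n_1\le\dots\le n_J\le N$ such
that, for each $j<J$, the integers $k\le m^{0.9}$ open at time $n_{j+1}$ have
mass at most $\ell^KD(n_j)/m$.
\end{lemma}
\begin{proof}
Take $\alpha=1/100$ in Lemma~\ref{lem:short}, and put
\[
K=3K_0+3,\qquad\kappa=\ell^{-K_0-2},\qquad x=\frac N{W^2\lambda},\qquad
x_i=x(1+\ell^{-2})^i.
\]
Then $x>N_0\lambda^6>m$ and $x_{2J}\le2x$. Let $\cS_i(n)$ be the set of primes
of $\cJ$ that are active at some step up to $n$ of value above $x_i$.

By Proposition~\ref{prop:supply} with $k=1$, there are $\gg N/W^2$ terms with a
prime factor in $\cJ$. So a prime of $\cJ$ is active at $\gg N/W^2$ steps of
value above $2x$. By (S1), $\sigma(\cS_{2J}(N))\gg W^{-2}\lambda^{-6}$, which
exceeds $J\kappa$. Let $n_j$ be the least $n$ with
$\sigma(\cS_{2j}(n))\ge j\kappa$. These times are nondecreasing and at most
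$N$, and they exceed $N_0$ by (S2).

Fix $j<J$ and put $\cS=\cS_{2j}(n_j)$. One step adds mass
$O(m^{-\alpha/2})$, so $\sigma(\cS)\le(j+\frac12)\kappa$. Hence
$\cS'=\cS_{2j+2}(n_{j+1})\setminus\cS$ has mass at least $\kappa/2$. Also
$\sigma(\cS)=o(\ell^{-K_0})$. So at least half of the $z\ell^{-K_0}$ integers in
Lemma~\ref{lem:short}(a) remain if we require them to avoid the primes of $\cS$
and any $O(\ell)$ further primes.

Let $k\le m^{0.9}$ be open at time $n_{j+1}$. For each $p\in\cS'$ not dividing
$k$, Lemma~\ref{lem:force} now gives $\gg x\ell^{-K_0}/p$ terms
\[
pe\in(x_{2j+1},x_{2j+2}],\qquad e\in\cE,
\]
that are coprime to $k$ and have no prime factor in $\cS$. Their indices lie in
$(N_0,n_{j+1})$. A term arises from $O(1)$ primes $p$, so there are
$\gg\kappa x\ell^{-K_0}$ of them. By Lemma~\ref{lem:open}, only $O(D(N_0)+1)$
have a mask sharing a prime with $k$, and this is negligible. The links of the
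others form a set $\cS''\subseteq\cJ\setminus\cS$ of mass
$\gg\kappa\ell^{-K_0}$.

Each $p\in\cS''$ is active at a step before $n_{j+1}$ with value above
$x_{2j+1}$ and mask coprime to $k$. A second use of Lemmas~\ref{lem:force}
and~\ref{lem:short}(a) gives $\gg\kappa\ell^{-2K_0}x/k$ terms
\[
a_i=kpe\in(x_{2j},x_{2j+1}],\qquad p\in\cS'',\quad e\in\cE,\quad i<n_{j+1},
\]
where $e$ has no prime factor in $\cS$. Step $i$ is not low, so
$(a_{i-1},k)=1$ by Lemma~\ref{lem:open}. Its link therefore lies in
$\cJ\setminus\cS$, and the definition of $\cS$ forces $i>n_j$. By
Lemma~\ref{lem:open} again, step $i+1$ is low.

A given term has $O(1)$ divisors in $\cE$, so it arises from $O(1)$ values of
$k$. Summing over $k$ gives $\kappa\ell^{-2K_0}x\sum1/k\ll D(n_j)$, which
suffices.
\end{proof}

\begin{proposition}[A power saving]\label{prop:power}
There are absolute constants $C_1$ and $0<c<1/10$ such that
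$D(mW^{C_1})\le m^{1-c}$.
\end{proposition}
\begin{proof}
Take $B=K+30$, and run through consecutive windows starting from $m$. After $B$
windows, Lemma~\ref{lem:first} gives $D\le m\ell^{3-B}$. Apply
Lemma~\ref{lem:cofactor}(b) with $Y=y$ in the next window, and
Lemma~\ref{lem:ladder} in the one after that.

Fix $j<J$, and let ``open'' refer to time $n_{j+1}$. An open $k\le m^{0.9}$
satisfies $1/k\le\ell^{K+3-B}=\ell^{-27}$, and it was also open at the end of
the previous window. So at most $3\ell^{3-B}m/k$ members of $\cU(n_{j+1})$ have
the form $ku$ with $u\ge1$ a $y$-rough integer. Summing over these $k$ gives at
most $3\ell^{-27}D(n_j)$ members.

To count the other members $v$, start with $k$ equal to the root of $v$.
Suppose that $k\le m^{0.9}$ and $P(k)\ne P(v)$. Then $k$ is not open, so $v/k$
is divisible by one of at most $9\ell$ primes $r>y$ depending only on $k$.
Replace $k$ by $kr$ and repeat. The process ends with $k>m^{0.9}$, or with
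$k\le m^{0.9}$ and $P(k)=P(v)$. The second outcome accounts for at most
$m^{0.9+o(1)}$ integers $v$. Since $9\ell y^{\epsilon-1}\le1/2$,
\eqref{eq:roots} shows that the sum of $k^{\epsilon-1}$ over all $k$ that can
be reached is at most $m^{\epsilon/2+o(1)}$. So the first outcome accounts for
at most $m^{1-0.4\epsilon+o(1)}$ integers. Thus
\[
D(n_{j+1})\le D(n_j)/3+m^{1-0.4\epsilon+o(1)}.
\]
As $3^{J-1}>m$, the proposition follows with $c=\epsilon/3$.
\end{proof}

\section{Proper starts for a large radical}\label{sec:large}

In this section and the next, $B=3$ and $(N_0,N]$ is a window. The set $T$ is
the support of an eligible integer up to $m$. We write $q=\min T$ and
$R=\prod_{t\in T}t$, so that $q^2\le R\le m$.

\begin{proposition}\label{prop:large}
Fix $0<\eta\le1/10$. If $R>R_0$, then $E_T\ge m^{1-\eta}/q$.
\end{proposition}
\begin{proof}
Suppose not. By Proposition~\ref{prop:upper}, at most $m\ell^3/R$ of the first
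$N$ terms are full. Since $R\ge q\sqrt R$, at most $Z=mR_0^{-1/3}/q$ episodes
meet the window. We shall construct a nondecreasing sequence of times along
which free and proper terms must alternate too often.

\stage{Part 1: many proper terms with the same small primes.}
Apply Proposition~\ref{prop:supply} with $k=R$ to the primes of $T$ up to
$N/y^9$. They have mass at least $\sigma(T)/2$. Writing
$\sigma'=\min(\sigma(T),1)\ge1/q$, we get $\gg N\sigma'/W^2$ covered terms in
the window with a prime factor in $\cI\setminus T$. That prime is active at the
step of the term or at the next step. For all but $O(Z)$ of these steps $n$,
the terms $a_{n-2},a_{n-1},a_n$ are all covered. Then $a_n$ is proper, and its
episode begins with a proper term. Among these steps, at most
$N\sigma'/(W^2\lambda)$ have value up to $N/(W^2\lambda)$.

By the pigeonhole principle we find a prime $s\in\cI\setminus T$, a number $x$
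with $N/(W^2\lambda)\le x\ll N\ell\lambda$, and a set $\cV\subseteq(x,2x]$ of at
least $x/(q\ell^8)$ such values $a_n$, each selected while $s$ is active.

For $v\in\cV$, let $d_1$ be the product of its prime factors in $T$, and let
$d_0$ be the product of its other prime factors up to $\ell^{20}$. Over all
possible values, $\sum1/d_1\ll\ell\lambda/q$ and $\sum1/d_0\ll\lambda$. Also
\[
\sum_{d_1>qm^{\eta/10}}\frac1{d_1}\le\frac{2^{|T|}}{qm^{\eta/10}},\qquad
\sum_{d_0>R_0^{1/10}}\frac1{d_0}\ll\lambda^3\exp(-\lambda^2/200).
\]
The second bound is Rankin's method with exponent $1/(20\lambda)$. So we may
fix $d=d_0d_1$, with $d_0\le R_0^{1/10}$ and $d_1\le qm^{\eta/10}$, that belongs
to at least $x/(d\ell^{10})$ elements of $\cV$. We keep only these elements.

\stage{Part 2: marked intervals.}
Put $h=d_1m^{\eta/2}$ and $I_i=(ih,(i+1)h]$. Then
\begin{equation}\label{eq:cells}
x/h\ge m^{1-0.6\eta}/q\ge m^{0.4}.
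\end{equation}
Let $\tau_i$ be the first step up to $N$ that has value above $(i+1)h$, a mask
coprime to $d$, and an active prime dividing $d_1$. Here and below, a time that
does not exist is $\infty$.

Suppose $v\in\cV\cap I_i$ and $\ind(v)\ge\tau_i$. By Lemma~\ref{lem:force},
either $P(v)=P(d)$, or $v$ shares with $g_{\tau_i}$ a prime not dividing $d$.
Such a prime exceeds $\ell^{20}$. Summed over $i$, these cases cover only
$O(x/(d\ell^{19}))$ elements.

Call $i$ \emph{marked} if some $v_i\in\cV\cap I_i$ has $\ind(v_i)<\tau_i$. An
interval contains at most $2h/d$ multiples of $d$, so there are
$\gg\ell^{-10}x/h$ marked indices.

\stage{Part 3: a sequence of times.}
Use Lemma~\ref{lem:short} with $\alpha=\eta/10$. Put $\kappa=\ell^{-K_0}/10$,
$b_0=\operatorname{lcm}(d_0,s)$ and $b_1=b_0d_1$. For $p\in\cJ\setminus T$, let
$\theta_i(p)$ be the first step up to $N$ that has value above $ih$, a mask
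coprime to $b_1p$, and an active prime dividing $b_0p$. Let $\theta_i$ be the
least $n$ for which $\{p:\theta_i(p)\le n\}$ has mass at least $\kappa$. Both
times are nondecreasing in $i$.

If $i$ is marked, the step selecting $v_i$ meets the conditions for
$\theta_i(p)$ whenever $p$ does not divide its mask. Hence
\begin{equation}\label{eq:clock}
\theta_i\le\ind(v_i).
\end{equation}
In particular $\theta_{i+2}<\infty$ for every marked $i$ except possibly the
last two.

Give weight $1/p$ to each pair $(i,p)$ with $i$ marked and
$\theta_{i+2}(p)\le\theta_{i+2}<\infty$. The total weight is
$\gg\kappa\ell^{-10}x/h$. Call such a pair \emph{good} if
\begin{enumerate}
\item[(i)] for $\nu=0,1$, at least $10\kappa h/(b_\nu p)$ integers $e\in\cE$
satisfy $b_\nu pe\in I_{i+1}$;
\item[(ii)] fewer than $\kappa h/(b_0p)$ multiples of $p$ in $I_{i+1}$ are
shielded terms in the window.
\end{enumerate}
We have $h/(b_\nu p)\ge m^{3\alpha}$. By Lemma~\ref{lem:short}(b), the pairs
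failing (i) have weight $O(\ell^{-A}x/h)$ for every fixed $A$. The window has
$O(Z)$ shielded terms, each with $O(1)$ prime factors in $\cJ$. So the pairs
failing (ii) have weight $O(Zb_0/(\kappa h))\le R_0^{-1/5}x/h$. As
$\sigma(\cJ)<1$, some prime $p$ belongs to $\gg\kappa\ell^{-10}x/h$ good pairs.
Fix this $p$ and put
\[
\theta_i^*=\min(\theta_i(p),\theta_i).
\]

\stage{Part 4: free and proper terms alternate.}
Let $(i,p)$ be good, and put $n=\theta_{i+2}(p)=\theta^*_{i+2}$. The primes
$p'$ with $\theta_{i+1}(p')<\theta_{i+1}$ have mass below $\kappa$. Among the
integers $e$ in (i), at most $3\kappa h/(b_\nu p)$ are divisible by one of these
primes or share a prime with $Rg_n$. Choose $w_\nu=b_\nu pe_\nu\in I_{i+1}$ for
$\nu=0,1$ from the others. By (ii) we can arrange that $w_0$ is not a shielded
term in the window. By Lemma~\ref{lem:force} and (S2), both integers occur, and
\[
N_0<\ind(w_\nu)<\theta^*_{i+2}.
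\]

We claim that $\ind(w_\nu)\ge\theta^*_{i+1}$ provided that $w_\nu$ has a mask
coprime to $b_1$ and a link not dividing $d_1$. Indeed, if this link divides
$b_0p$, then $\ind(w_\nu)\ge\theta_{i+1}(p)$. Otherwise it is a prime
$p'\mid e_\nu$, and then $\ind(w_\nu)\ge\theta_{i+1}(p')\ge\theta_{i+1}$.

The term $w_0$ is free and has a free mask, so the claim applies to it. Thus
\begin{equation}\label{eq:free}
\text{a free term has index in }[\theta^*_{i+1},\theta^*_{i+2}].
\end{equation}

We next find a term with index in $[\theta_i^*,\theta^*_{i+2}]$ whose episode
begins with a proper term. If $\ind(v_i)\le\theta^*_{i+2}$, then $v_i$ is such
a term, by \eqref{eq:clock}. Otherwise $\ind(w_1)<\ind(v_i)<\tau_i$. By the
definition of $\tau_i$, no prime of $d_1$ is then active when $w_1$ is
selected, so the claim applies to $w_1$. This term is proper. It does not
follow a full term that begins an episode, since all of $T$ is active at such a
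step. So $w_1$ is as required.

Take three good indices $i<i'<i''$ with gaps at least two. By \eqref{eq:free}
for $i'$, a free term separates the terms just found for $i$ and $i''$. Hence
$\gg\kappa\ell^{-10}x/h$ different episodes meet the window and begin with a
proper term. There are at most $E_T+2$ such episodes, so \eqref{eq:cells} gives
a contradiction.
\end{proof}

\section{Proper starts for a small radical}\label{sec:small}

When $R$ is small, full and shielded terms can be common, and we must compare
their numbers more exactly. Call an episode \emph{long} if it meets the window
and begins with a proper term, whatever its actual length. There are at most
$E_T+2$ long episodes. In this section only the first $N$ terms are counted.
Put
\[
L=\exp(\ell^{1/10}),\qquad Y=\exp(\ell^{1/2}),\qquad\xi=\exp(-\ell^{1/5}).
\]

\begin{proposition}\label{prop:small}
Suppose $R\le R_0$ and $E_T\le L$. Then $T=\{2,3\}$, and the long episodes
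contain $\gg N\lambda^{-22}$ terms.
\end{proposition}

We assume these hypotheses for the rest of the section. The \emph{type} of $v$
is $P(v)\cap T$, and $v$ is \emph{simple} if its type has one element. For a
family $\cT$ of types put
\[
\mu(\cT)=\sum_{T'\in\cT}\prod_{t\in T'}\frac1{t-1},\qquad
S=\sum_{t\in T}\frac1{t-1},\qquad\beta=S\varphi(R)=\sum_{t\in T}\varphi(R/t).
\]
We have $|T|\le2\lambda^3$, $1/q\le S\ll\lambda$ and
$R/\varphi(R)\ll\log\lambda$. Hence, if $\varnothing\notin\cT$,
\begin{equation}\label{eq:mu}
\mu(\cT)\ll\min(1,S)\log\lambda,\qquad
\mu(\cT)\le SR/\varphi(R)\le2\beta.
\end{equation}

\subsection{Removing exceptional terms}

Let $\omega_Y(v)$ be the number of distinct primes above $Y$ that divide $v$.
Call $v\le N\lambda^6$ \emph{regular} if
\begin{itemize}
\item its largest divisor with support in $T$ is at most $L$;
\item it has no prime factor in $(Y,YL^3]$ and no repeated prime factor above
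$Y$;
\item $\omega_Y(v)\ge\lambda/10$.
\end{itemize}
A quantity is \emph{negligible} if it is $O(NS\lambda^{-30})$. For example,
$E_T+2$ is negligible.

\begin{lemma}\label{lem:exceptions}
Only $O(N\ell^{-1/8})$ integers up to $N\lambda^6$ are not regular. The
following are negligible in number: the covered integers up to $N\lambda^6$
that are not regular, the regular covered terms of index at most $N_0$, the
full spikes, and the spikes in long episodes.
\end{lemma}
\begin{proof}
Let $b=1$ or $b\in T$. We show that $O(N\ell^{-1/8}/b)$ multiples of $b$ up to
$N\lambda^6$ are not regular. For the first condition use
\begin{equation}\label{eq:tail}
\sum_{c>L,\ P(c)\subseteq T}\frac1c\le L^{-1/2}4^{|T|}\le L^{-1/3}.
\end{equation}
For the second, the primes in $(Y,YL^3]$ have mass $O(\ell^{-2/5})$, and the
squares of the primes above $Y$ have mass $O(1/Y)$. For the third, apply
\eqref{eq:mult} to $f=2^{-\omega_Y}$. The proportion that fails is
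$O(2^{\lambda/10}\ell^{-1/4})=O(\ell^{-0.18})$. This proves the first two
assertions.

A regular term has two prime factors above $Y$. If its index is at most $N_0$,
it is therefore at most $N_0\lambda^6$, by Proposition~\ref{prop:upper}. At
most $SN_0\lambda^6$ covered integers are this small.

A full spike is $ru$, where $r\ll N\lambda$ is prime, $R\mid u$ and
$u<100\ell$. So there are $O(N\lambda/R)$ full spikes. The geometric mean of
this bound and \eqref{eq:spikes} is $O(N\lambda^4\ell^{-1/2}/q)$, which is
negligible.

Finally, a spike that is not first in its episode follows a covered term which
is at most $N\lambda^6$ and has a prime factor above $N/\ell$. There are
$O(NS\lambda^7/\ell)$ such terms.
\end{proof}

\subsection{Prime exchange in cells}

Following \cite[\S\S7--8]{nichols}, we exchange one large prime factor and give
each choice the weight $1/\omega_Y$. Here the exchange is made between integers
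of almost equal size, and in both directions between types.

Put $x_i=(1+\xi)^i$. A \emph{cell} is a pair $(u,i)$ with $u$ coprime to $R$
and $x_i\ge YL^2u$. We call $u$ its \emph{core}. Its \emph{members} are the
integers
\[
cru\in(x_i,x_{i+1}],\qquad c\le L,\quad P(c)\subseteq T,\quad
r\text{ prime},\quad r\nmid u.
\]
The \emph{exchanged prime} $r$ exceeds $Y$. Each member $v$ has weight
$1/\omega_Y(v)=1/(\omega_Y(u)+1)$.

An integer $v$ lies in at most $\omega_Y(v)$ cells, so its total weight is at
most $1$. A regular integer has total weight exactly $1$. If it lies in the
cell $(u,i)$, then $(u,i-1)$ is also a cell. Any given prime factor of it
outside $T$ divides the core in all but at most one of its cells. Put
\[
\Delta(u,i)=\frac{\xi x_i}{u\log(x_i/u)\,(\omega_Y(u)+1)},
\]
and note that $\Delta(u,i-1)=(1+o(1))\Delta(u,i)$. By the prime number theorem
and \eqref{eq:tail}, the members of a cell whose type lies in $\cT$ have total
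weight
\begin{equation}\label{eq:cell}
(1+o(1))\,\mu(\cT)\,\Delta(u,i),
\end{equation}
uniformly. This remains true if $O(\ell)$ values of $r$ are forbidden.

Let $M_1$ count the regular simple terms, and let $M_0$ count the regular free
terms that are not shielded. Let $F$ count the full terms in the window, and
let $H$ count all shielded terms. At most $F+E_T+3$ episodes meet the window,
so
\begin{equation}\label{eq:shield}
H\le2F+O(N_0).
\end{equation}

\begin{lemma}[Simple terms are plentiful]\label{lem:simple}
We have
\[
M_1\gg NS\lambda^{-22},\qquad SM_0\ll M_1,\qquad
F\le(1+o(1))M_1/\beta+O(M_1\lambda^{-8}).
\]
At least $(1-1/\beta-o(1))M_1$ simple terms lie in long episodes.
\end{lemma}
\begin{proof}
Let $F'$ count the regular full terms in the window whose predecessor is not
proper. By Lemma~\ref{lem:exceptions}, $F-F'$ is negligible. Let $\cV$ be the
set counted by $M_0$ or the set counted by $F'$, and let $\cT$ be
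$\{\varnothing\}$ or $\{T\}$ accordingly. Each $a_n\in\cV$ has a free mask.
Moreover, either it has a link outside $T$, or all of $T$ is active at step
$n$. In the first case take the cells of $a_n$ whose core is divisible by that
link. In the second case take all its cells. Summing \eqref{eq:cell} over the
distinct cells taken gives
\[
(1-10/\lambda)|\cV|\le(1+o(1))\mu(\cT)\sum\Delta(u,i).
\]
Suppose $(u,i)$ was taken for $a_n$. By Lemma~\ref{lem:force}, every simple
member $cru$ of $(u,i-1)$ with $r\nmid g_n$ occurs before step $n$. So at least
$(1-o(1))S\sum\Delta(u,i)$ simple terms are at most $N\lambda^6$. Up to
negligible errors, we conclude that
\[
M_1\ge(1-o(1))SM_0,\qquad M_1\ge(1-o(1))\beta F'.
\]

By Lemmas~\ref{lem:sifted} and~\ref{lem:exceptions} there are
$\gg N\lambda^{-22}$ regular free terms. By \eqref{eq:shield}, either $M_0$ or
$F'$ is therefore $\gg N\lambda^{-22}$. Since $\beta\ge S$, the three estimates
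follow.

A simple term in the window that is not in a long episode immediately follows a
full term. Together with Lemma~\ref{lem:exceptions}, this gives the last
assertion.
\end{proof}

An \emph{entry} is a regular term of a long episode that has a link outside
$T$.

\begin{lemma}[Entries are scarce]\label{lem:entries}
If $\varnothing\notin\cT$, then at most $(2\mu(\cT)/\beta+o(1))M_1$ entries have
their type in $\cT$.
\end{lemma}
\begin{proof}
For each long episode and each core $u$, list in increasing order the cells
$(u,i)$ that contain an entry of this episode with a link dividing $u$. Discard
the first $\lceil10\ell L\rceil$ cells and the last cell of each list. A listed
cell with core $u$ has total weight $O(\xi N\lambda^7/u)$. So all discarded
cells together have weight $O(L^2\ell^2\xi N\lambda^7)$, which is negligible.

Let $\Sigma$ be the sum of $\Delta(u,i)$ over the cells retained in at least
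one list. By \eqref{eq:cell}, the number of entries in question is at most
$(1+o(1))\mu(\cT)\Sigma+o(M_1)$.

Consider a cell $(u,i)$ retained for some episode. The last cell of its list
contains an entry $a_{n'}$ of the episode with a link dividing $u$. By
Lemma~\ref{lem:force}, every free member $w=r'u$ of $(u,i)$ with
$r'\nmid g_{n'}$ occurs before step $n'$. Being free, it occurs at a step $n$
before the episode begins.

We claim that $w$ is shielded or has $r'$ as its only link. Otherwise its mask
is free and some link divides $u$. The first cells of the list contain at least
$10\ell L$ entries $cru<w$ of the episode. These involve at least $10\ell$
different primes $r$, so one of them has $r\nmid g_n$. By
Lemma~\ref{lem:force} that entry occurs before step $n$, which is absurd.

An unshielded free term $w$ is thus counted in at most one cell, where it has
weight $1/\omega_Y(w)$. Also $w<a_{n'}\le N\lambda^6$. From \eqref{eq:cell} for
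the empty type and Lemma~\ref{lem:exceptions} we get
\[
(1-o(1))\Sigma\le H+10M_0/\lambda+O(N\ell^{-1/8}).
\]
Multiply by $\mu(\cT)$, and use \eqref{eq:mu}, \eqref{eq:shield} and
Lemma~\ref{lem:simple}. The first term on the right contributes at most
$(2\mu(\cT)/\beta+o(1))M_1$, and the other two contribute $o(M_1)$.
\end{proof}

\subsection{The strict inequality}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By Lemma~\ref{lem:exceptions}, all but $o(M_1)$ terms of long episodes are
regular. Each long episode has at most one full term.

Suppose $|T|\ge3$, and let $\cT$ consist of the nonempty proper subsets of $T$.
If $a_j$ is simple, then step $j$ or step $j+1$ has a link outside $T$, because
these steps have different links. Each step serves at most two values of $j$.
So Lemmas~\ref{lem:simple} and~\ref{lem:entries} give
\begin{equation}\label{eq:three}
\tfrac12(1-1/\beta)\le2\mu(\cT)/\beta+o(1).
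\end{equation}
Expand $R/\varphi(R)=\prod_{t\in T}(1+1/(t-1))$ one factor at a time, taking
$q$ last. This shows that
\[
\mu(\cT)+\frac1{\varphi(R)}=\frac R{\varphi(R)}-1
\le S\prod_{t\ne q}\frac t{t-1}
\le\beta\prod_{t\ne q}\frac t{(t-1)^2}\le\frac34\cdot\frac5{16}\,\beta.
\]
Substituting in \eqref{eq:three}, we get
\[
\frac1{16}\le\frac1\beta\Bigl(1-\frac4{\varphi(R)}\Bigr)+o(1).
\]
For $T=\{2,3,5\}$ the main term on the right is $1/28$. Every other $T$ with
$|T|\ge3$ has $\beta\ge20$. Both cases are impossible.

So $T=\{q,q'\}$ with $q<q'$, and $\beta=q+q'-2$. Two covered terms at distance
two are coprime, so they have opposite simple types. Apart from $O(1)$ terms,
the types in an episode therefore repeat the pattern $q,q,q',q'$. A term of
type $\{q'\}$ following one of type $\{q\}$ has a link outside $T$. Taking
$\cT=\{\{q'\}\}$ in Lemma~\ref{lem:entries} gives
\[
\frac14\Bigl(1-\frac1\beta\Bigr)\le\frac2{(q'-1)\beta}+o(1).
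\]
If $q'\ge5$, the left side is at least $1/5$ and the right side is at most
$1/10+o(1)$. Hence $T=\{2,3\}$ and $\beta=3$. The lower bound for the number of
terms in long episodes now follows from Lemma~\ref{lem:simple}.
\end{proof}

\section{From proper starts to quantitative surjectivity}\label{sec:end}

Let $c$ be the constant of Proposition~\ref{prop:power}, and put $\gamma=c/3$.
We use the sunflower lemma of Erd\H os and Rado \cite{er}. For fixed $r$, any
family of more than $C_rw^r$ sets of size at most $r$ contains $w$ sets whose
pairwise intersections all coincide.

\begin{lemma}\label{lem:last}
If a window has $D(N_0)\le m^{1-c}$, then
\[
D(N)\le m^{-\gamma/2}D(N_0)+\exp(3\lambda^4).
\]
\end{lemma}
\begin{proof}
At most $R_0(2\ell)^{2\lambda^3}\le\exp(3\lambda^4)$ integers up to $m$ have
radical at most $R_0$. By \eqref{eq:starts} and Proposition~\ref{prop:large}
with $\eta=\gamma$, every other member of $\cU(N)$ is $m^\gamma$-rough. By
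Lemmas~\ref{lem:mass}(c) and~\ref{lem:cofactor}(b), at most
$2\ell^2m^{-\gamma}D(N_0)$ of these rough members have a smaller divisor that is
open at time $N$. Let $\cV$ be the set of the remaining rough members.

The supports of the members of $\cV$ have size at most
$r=\lfloor1/\gamma\rfloor$, and each belongs to $O(1)$ members. Suppose a prime
divides more than $\ell^{r+1}$ members. Then at least $10\ell$ of their supports
have a common pairwise intersection, which is nonempty. Let $k$ be the product
of its primes. An integer $A\le m^6$ coprime to $k$ meets fewer than $9\ell$ of
these supports, and at most one support equals $P(k)$. So $k$ is open, contrary
to the definition of $\cV$.

It follows that $\cV$ has a pairwise coprime subset of size
$\gg|\cV|/\ell^{r+1}$. By Proposition~\ref{prop:large}, each of its supports has
at least $m^{0.4}$ proper starts in the window. An index is a proper start for
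at most $5\ell$ of these supports, and it is followed by a low step. Therefore
$|\cV|\ll\ell^{r+2}m^{-0.4}D(N_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start at the time $mW^{C_1}$ of Proposition~\ref{prop:power}. By
Lemma~\ref{lem:last}, a bounded number of further windows give
$D\le\exp(4\lambda^4)<L$. In the next window apply \eqref{eq:starts} with
Propositions~\ref{prop:large} and~\ref{prop:small}. At its end, every unused
eligible integer up to $m$ has support $T=\{2,3\}$.

Let $(N_0,N]$ be one more window, and suppose that $D(N)>0$. Then
$E_T\le D(N_0)<L$. By Proposition~\ref{prop:small}, the long episodes contain
$\gg N\lambda^{-22}$ of the first $N$ terms.

On the other hand, a proper start $j\in(N_0,N)$ is followed by a low step. So
$a_{j+1}$ belongs to $\cU(N_0)$ and is full. Then $a_{j+3}$ is free, and the
episode has length at most three. An episode beginning at or before $N_0$ ends
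before $N_0\lambda^{23}$, because Lemma~\ref{lem:sifted} gives more than $N_0$
free terms by that time. So the long episodes contain at most
$3L+1+N_0\lambda^{23}=o(N\lambda^{-22})$ of the first $N$ terms. This is a
contradiction.

Hence $D(N)=0$. We have used a bounded number of windows, so
$N\le m\lambda^C$ for an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The upper bounds are Proposition~\ref{prop:upper} and \eqref{eq:spikes} with
$m=N$. For the lower bound, let $C$ be the constant of Theorem~\ref{thm:main}
and take $m=\lceil n/(\log\log n)^{C+1}\rceil$. Every eligible integer up to
$m$ occurs before step $n$, so $a_n>m$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{yellowstone}
D.~L. Applegate, H.~Havermann, R.~G. Selcoe, V.~Shevelev, N.~J.~A. Sloane and
R.~Zumkeller, The Yellowstone permutation, \emph{J. Integer Seq.} \textbf{18}
(2015), Article 15.6.7.
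\bibitem{er}
P.~Erd\H os and R.~Rado, Intersection theorems for systems of sets,
\emph{J. London Math. Soc.} \textbf{35} (1960), 85--90.
\bibitem{hp}
P.~Hofman and M.~Pilipczuk, A few new facts about the EKG sequence,
\emph{J. Integer Seq.} \textbf{11} (2008), Article 08.4.2.
\bibitem{ekg}
J.~C. Lagarias, E.~M. Rains and N.~J.~A. Sloane, The EKG sequence,
\emph{Experiment. Math.} \textbf{11} (2002), 437--446.
\bibitem{mr}
K.~Matom\"aki and M.~Radziwi\l\l, A note on the Liouville function in short
intervals, arXiv:1502.02374 (2015).
\bibitem{capped}
N.~M. Nichols, Surjectivity of finite rank-capped Enots--Wolley sequences,
arXiv:2609.14265 (2026).
\bibitem{nichols}
N.~M. Nichols, Surjectivity of the Enots--Wolley sequence, arXiv:2609.18054
(2026).
\bibitem{oeis}
S.~R. Shannon and N.~J.~A. Sloane, Sequence A336957, \emph{The On-Line
Encyclopedia of Integer Sequences} (2020).
\bibitem{tenenbaum}
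G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory},
3rd ed., American Mathematical Society, 2015.
\end{thebibliography}
\end{document}
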